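\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Chiral spin liquid ground states]{Chiral spin liquid ground states of large-$N$ antiferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $SU(N)$ Heisenberg antiferromagnet on the square lattice with $N/k$ fermions per site reduces, as $N\to\infty$, to a variational problem for density matrices. We prove that for every sufficiently large $k$ this problem is solved exactly, in the thermodynamic limit, by the two chiral spin liquids with flux $\pm2\pi/k$ per plaquette, and that all minimizers converge locally to them at almost every site. This establishes a conjecture of Hermele and Gurarie for all but finitely many $k$.
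\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge2$ be an integer, and place the representation $\bigwedge^{N/k}\C^N$ of $SU(N)$ at each site of the square lattice. The limit $N\to\infty$ of the corresponding antiferromagnet was introduced for $k=2$ in \cite{AM}, and Rokhsar \cite{Ro} showed that it has dimerized ground states. Hermele, Gurarie and Rey \cite{HGR}, \cite{HG} proved that states built from finite clusters are optimal for $k=3,4$. For the next few values of $k$ their numerical search found instead the \emph{chiral spin liquid}, in which the fermions generate a uniform flux $\pm2\pi/k$ and fill one Harper band. Hermele and Gurarie \cite[Section I]{HG} conjectured that this is the ground state for all $k\ge5$. For large $k$ they compared it with cluster states and with the Fermi sea, but no case of the conjecture appears to have been proved.

A related question is the flux phase problem of \cite{HLRW}, in which the hopping amplitudes are fixed and only their phases vary. It was solved at half filling by Lieb \cite{L} and recently, with computer assistance, at quarter filling \cite{QF}. In the spin model the amplitudes vary too. This changes the answer at both of those fillings, where clusters beat the uniform flux.

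In this paper we prove the conjecture for all sufficiently large $k$. The result, Theorem \ref{main}, is exact for each such $k$ and makes no assumption on the competing states. Corollary \ref{order} deduces long-range order of the spin chirality. We regard a density matrix as a map from the lattice to projective space, and its phases as the pull-back of the universal connection, cf.\ \cite{NR}. For a minimizer this map is smooth on the scale $\sqrt k$, so its discrete connection Laplacian can be compared with a continuum one. The continuum energy is minimized by the Fermi sea and by any number of filled Landau levels, and the first lattice correction favors a single level. We bound all further corrections by the deviation from the exact lattice state, so that no error proportional to the volume remains.

Our threshold for $k$ comes from compactness arguments and is not explicit. The remaining finitely many $k\ge5$ stay open, as does the analogous conjecture of \cite{HG} for representations with two columns.

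\section{The large-$N$ problem}

\subsection{Spins and density matrices}
Let $\Lambda=(\Z/L\Z)^2$ with $L\ge3$, and let $c_{xa}$, $x\in\Lambda$, $1\le a\le N$, be fermionic annihilation operators. Put $S_{ab}(x)=c_{xa}^*c_{xb}$. The Hamiltonian
\[
\mathsf H=\sum_{\br{xy}}\sum_{a,b}S_{ab}(x)S_{ba}(y)
\]
acts on the states with $N/k$ fermions at each site. Here $\br{xy}$ runs over the edges. Let $\mathcal C$ be the set of matrices $\gamma$ on $\ell^2(\Lambda)$ with $0\le\gamma\le1$ and $\gamma_{xx}=1/k$, and set
\[
E(\gamma)=\sum_{\br{xy}}\bigl(1-k^2|\gamma_{xy}|^2\bigr),\qquad
\hat\gamma_{xy}=\frac1N\sum_ac_{ya}^*c_{xa}.
\]
The following is the usual large-$N$ reduction.

\begin{proposition}\label{largeN}
As $N\to\infty$ we have $N^{-2}\inf\operatorname{spec}\mathsf H\to k^{-2}(\min_{\mathcal C}E-2L^2)$. Any sequence of ground states has a subsequence along which the moments of $\hat\gamma$ converge to those of a probability measure on the minimizers of $E$.
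\end{proposition}

\begin{proof}
We have $N^{-2}\mathsf H=-\sum_{\br{xy}}\hat\gamma_{yx}\hat\gamma_{xy}+O(1/N)$. The $\hat\gamma_{xy}$ are bounded, their commutators are $O(1/N)$, and $0\le\sum\bar v_x\hat\gamma_{xy}v_y\le|v|^2$. By Gelfand's theorem, limits of moments are moments of probability measures on $\mathcal C$.

It remains to realize the energy of a given $\gamma\in\mathcal C$. Put each of the first $N-\lfloor N^{3/4}\rfloor$ flavors in the quasi-free state with density matrix $\gamma$. Then $\hat\gamma\to\gamma$, and with probability tending to one the occupation numbers are within $N^{2/3}$ of their means. These numbers commute with the energy. Condition on them, and fill each site up to $N/k$ with the unused flavors. This changes the energy by $o(N^2)$.
\end{proof}

\subsection{The chiral spin liquid}
Put $h=\sqrt{2\pi/k}$. Let $H^h_1$ be $h^{-2}$ times the discrete magnetic Laplacian on $\Z^2$ with flux $h^2$ per plaquette. It has $k$ bands, each with $1/k$ states per site. By \cite{HS} and \cite{RB}, as $h\to0$ the lowest band lies within $O(h^4)$ of $1-h^2/8$, and the others lie above $3-O(h^2)$.

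The chiral spin liquids are the projection $\Pi$ onto the lowest band and its complex conjugate. By symmetry $\Pi_{xx}=1/k$, and on each edge $\Pi_{xy}$ is $\sigma/k$ times the parallel transport, where $4(1-\sigma)/h^2$ is the mean of the band. Thus
\begin{equation}\label{harper}
g_0:=\frac{2(1-\sigma)}{h^2}=\frac12+O(h^2),\qquad
\frac{2(1-\sigma^2)}{h^2}=1-\frac{h^2}4+O(h^4).
\end{equation}
For $\gamma\in\mathcal C$, let $\delta_r(x)$ be the distance from the matrix $(\gamma_{x+y,x+z})_{|y|,|z|\le r}$ to the set of conjugates of $(\Pi_{yz})$ and $(\overline{\Pi_{yz}})$ by diagonal unitary matrices.

\begin{theorem}\label{main}
There is $k_0$ such that the following holds for all $k\ge k_0$ and $L\ge3$.

(i) $\bigl|\min_{\mathcal C}E-2L^2(1-\sigma^2)\bigr|\le C_kL$.

(ii) For every $r$, every minimizer satisfies $\sum_{x\in\Lambda}\delta_r(x)^2\le C_{k,r}L$.
\end{theorem}

The spin chirality $\mathsf C_x=N^{-3}\operatorname{Im}\sum S_{ab}(x)S_{bc}(x+e_1)S_{ca}(x+e_2)$ is odd under time reversal, which is a symmetry of $\mathsf H$.

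\begin{corollary}\label{order}
Let $k\ge k_0$. Let first $N\to\infty$ and then $L\to\infty$. Then $(NL)^{-2}\inf\operatorname{spec}\mathsf H\to-2\sigma^2/k^2$. Moreover, there is $c_k>0$ such that, for all ground states and all $z\in\Z^2$, $L^{-2}\sum_x\br{\mathsf C_x\mathsf C_{x+z}}\to c_k$.
\end{corollary}

The proofs are given in Section \ref{proof}. From now on $k$ is large, $L$ is large depending on $k$, and $\gamma$ is a minimizer. Constants $C,c$ do not depend on $k$, $L$ or $\gamma$. The symbol $o(1)$ refers to $h\to0$, uniformly in $L$ and $\gamma$. Only the constant in $O(L)$ may depend on $k$. The trace and Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$.

\section{The classifying map}

\subsection{Regularity}
Any $\gamma\ge0$ with diagonal $1/k$ has the form $\gamma_{xy}=\br{u_x,u_y}/k$ with unit vectors $u_x\in\C^{2L^2}$. These span at most half of the dimensions. If $p_x$ is the projection onto $u_x$, then $E=\frac12\sum\|p_x-p_y\|_2^2$, and $\gamma$ has the same nonzero eigenvalues as $\frac1k\sum p_x$.

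\begin{lemma}\label{penalty}
There is an absolute constant $K$ such that every minimizer of $E$ on $\mathcal C$ also minimizes $E(\gamma)+K\Tr(\gamma-1)_+$ among all $\gamma\ge0$ with diagonal $1/k$.
\end{lemma}

\begin{proof}
It suffices to show that minimizers of the penalized functional satisfy $\gamma\le1$. Suppose one has a unit eigenvector $\psi$ with eigenvalue greater than $1$. The normalized autocorrelation $\omega\ge0$ of a tent function of width $c\sqrt k$ is positive definite, with $\omega(0)=1$, $\sum\omega\le k/2$ and $1-\omega(e_i)\le C/k$. Write $\omega\circ$ for entrywise multiplication by $\omega(x-y)$, and consider
\[
\gamma+t(\omega\circ\psi\psi^*-\psi\psi^*),\qquad0\le t\le1.
\]
These matrices are nonnegative and have diagonal $1/k$. At $t=0$ the derivative of $E$ is at most $C$. The right derivative of $\Tr(\gamma-1)_+$ is
\[
\Tr1_{\{\gamma\ge1\}}(\omega\circ\psi\psi^*)-1\le\br{\psi,(\omega\circ\gamma)\psi}-1\le-\tfrac12,
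\]
by the Schur test. For $K>2C$ this is a contradiction.
\end{proof}

The next result is a discrete version of Morrey's regularity theorem \cite{M}, uniform in the dimension of the target.

\begin{lemma}\label{regular}
All differences of $p$ of order $m$ have norm at most $C_mh^m$.
\end{lemma}

\begin{proof}
Fix $x$. Let $E_r$ be the energy of the edges in the square $|y-x|_\infty\le r$, and $D_r$ that of its boundary cycle. We claim that for $2\le r\le1/h$
\begin{equation}\label{fill}
E_r\le C\sqrt{rD_r}+Ch^2r^2.
\end{equation}
Choose the phases of the $u_y$ along the cycle so that successive inner products are nonnegative. The phase mismatch after one circuit is at most $C\sqrt{rD_r}$. Spreading it evenly gives a closed lift $v$ with $\sum|v_y-v_{y'}|^2\le CD_r$.

Let $v_0$ be a value of $v$, and let $\iota$ map the span of the $v_y$ isometrically into its orthogonal complement. For $y$ at depth $j$ in the square, let $y^*$ be a point of the cycle closest to the radial projection of $y$. Replace $u_y$ by the unit vector
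\[
v_0+\cos t_j\,(\cos t_j+\iota\sin t_j)(v_{y^*}-v_0),\qquad t_j=\tfrac\pi2\min(j/w,1),
\]
where $1\le w\le r/2$ is an integer. The new energy in the square is at most $CwD_r+C(r/w)\min(1,rD_r)$, and the penalty changes by at most $Ch^2r^2$. Since $D_r\le8r$, we may take $w\asymp\min(r,\sqrt{r/D_r})$. This proves \eqref{fill}.

Suppose $E_{r_0}\ge\epsilon$. For $r_0<r\le c\sqrt\epsilon/h$ we get $E_r^2\le Cr(E_r-E_{r-1})$, hence $1/E_{r-1}-1/E_r\ge c/r$. Summing shows that $r_0>c_\epsilon/h$. Thus $E_r<\epsilon$ whenever $1\le r\le c_\epsilon/h$.

The first order condition for the penalized problem gives one operator $0\le\Theta\le K$, a subgradient of the penalty, with $[p_x,\Theta/k-\Delta p_x]=0$ for all $x$. Together with $p_x^2=p_x$, this yields
\begin{equation}\label{EL}
\Delta p_x=(1-2p_x)\sum_{y\sim x}(p_y-p_x)^2+k^{-1}[p_x,[p_x,\Theta]].
\end{equation}
Let $m=\max_{x\sim y}\|p_x-p_y\|_2$, so that $m\le C\sqrt\epsilon$. Suppose $m\ge h$. The interior gradient estimate for the discrete Poisson equation gives $m\le C(\sqrt\epsilon/r+rm^2)$ for $2\le r\le c_\epsilon/h$. This fails for $r=\lfloor\delta/m\rfloor$ if first $\delta$ and then $\epsilon$ are small absolute constants. Hence that $r$ exceeds $c_\epsilon/h$, and $m\le Ch$.

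The higher bounds follow from \eqref{EL} by iterating the discrete interior Schauder estimates on squares of side $1/h$. We apply these linear estimates to the scalar functions $\Tr Mp_x$ with $\|M\|_2\le1$, so their constants do not depend on the dimension.
\end{proof}

\subsection{The induced connections}
Rescale the lattice to $h\Z^2$ and regard $p$ as periodic, with fundamental square $\Omega$ of side $hL$. We write $\int_h$ for $h^2\sum$, and take lattice kernels with respect to this measure. Integrals of periodic functions and measures of periodic sets refer to one period.

Let $\psi$ be a real Schwartz function with $\psi|_{\Z^2}=\delta_0$ and Fourier support in $(-2\pi,2\pi)^2$. Each derivative of $\psi$ is a difference, of the same order, of a Schwartz function. Differences of $p$ of a given order have bounded rank. Hence $\sum_xp_x\psi((y-x)/h)$ has derivatives bounded in trace norm, and it is within $O(h)$ of a rank one projection. Its top spectral projection $q(y)$ extends $p$ to $\R^2$ and satisfies $\|\partial^mq\|_1\le C_m$. Put
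\[
e=\tfrac12\sum_{i=1}^2\|\partial_iq\|_2^2,\qquad
\rho=\tfrac12\sum_{i=1}^2\|\partial_i^2q\|_2^2.
\]

The line bundle $\operatorname{ran}q$ has the connection $q\,d$. Let $\tilde B$ be its field, where the field of $d-iA$ is $\operatorname{curl}A$. On the lattice we use as parallel transport the unitary part of $p_xp_y$. We write its flux through a plaquette as $h^2B$, so that $B$ is a step function. The two transports along an edge differ by an angle $O(h^3)$. Hence $B=\tilde B+O(h)$, and $|B|\le C$.

There is a real form $\alpha=O(h^2)$ such that $\nabla=q\,d-i\alpha$ has field $B$ and induces exactly the lattice transport. To obtain it, take the Whitney form of the edge discrepancies. Then add on each plaquette $[0,h]^2$ the form
\[
-\Bigl(\int_0^{y_2}\bar F\Bigr)dy_1+\Bigl(\int_0^{y_1}(F-\bar F)\Bigr)dy_2,
\]
where $F$ is the plaquette mean of $\tilde B$ minus $\tilde B$, and $\bar F$ is the mean of $F$ in $y_1$.

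For any bounded step function $B$, let $H_B$ and $H_B^h$ be the connection Laplacians on $\R^2$ and $h\Z^2$ with field $B$. They are determined up to gauge. For the field just constructed we write $H$ and $H^h$.

The matrix $\gamma$ acts on lattice sections of $\operatorname{ran}q$ with kernel $p_xp_y/2\pi$. Let $\Gamma$ have the kernel $q(y)q(z)/2\pi$ on $\Omega$. We extend both operators to the plane as direct sums over the translates of $\Omega$, whose boundaries we call the \emph{seams}.

Let $\nabla_i$, $i=\pm1,\pm2$, be the covariant difference quotients in the four directions. Away from the seams set $g_{ij}(y)=2\pi(\nabla_i\gamma\nabla_j^*)(y,y)$. These functions are bounded. With $y_i=y+he_i$ we have $k|\gamma_{yy_i}|=1-h^2g_{ii}/2$, and
\begin{equation}\label{triangle}
\gamma_{yy_i}\gamma_{y_iy_j}\gamma_{y_jy}\text{ is a positive multiple of }
1+h^2\bigl(g_{ij}-\tfrac12g_{ii}-\tfrac12g_{jj}\bigr).
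\end{equation}
A plaquette consists of two such triangles. So $B$ is a uniformly Lipschitz function of the values of $g$ at two opposite corners. The same formulas hold for $\Pi$, with constants $g^0_{ij}$ satisfying $g^0_{ii}=g_0$, and there they give $B=1$.

\section{The continuum connection Laplacian}

\subsection{A trace inequality}
Let $\tau$ be $2\pi$ times the trace per period. With $T=-i(\nabla_1+i\nabla_2)$ in the continuum, put
\[
X=T^*T-2=H-2-B,\qquad Y=TT^*-2=H-2+B.
\]
Let $P=1_{\{H<2\}}$ and $Q=1-P$. For a parameter $R_0\ge4$, let $Q'=1_{\{2\le H\le R_0\}}$ and
\[
M_+=P(X_++Y_+)P,\qquad M_-=Q'(X_-+Y_-)Q'.
\]

\begin{proposition}\label{deficit}
For every periodic operator $0\le G\le1$,
\[
\cD(G):=\tau((H-2)G)+|\Omega|\ge\tau\bigl(|H-2|(G-P)^2\bigr)+c_{R_0}\,\tau(M_+^2+M_-^2).
\]
\end{proposition}

For $B=0$ the bound $\cD\ge0$ is of Berezin--Li--Yau type \cite{LY}, and for constant $B$ it goes back to \cite{ELV}. The identity in the proof is related to Quillen's curvature computation \cite{Q} and to the trace formulas in \cite{BS} and \cite{Sp}.

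\begin{proof}
Since $(G-P)^2\le Q(G-P)Q-P(G-P)P$, it suffices to treat $G=P$. In the Bloch decomposition $T$ becomes a family $T+\xi$, $\xi\in\C$, of operators on the torus, and $\tau/2\pi$ is the average of the trace over a dual cell. In one fiber let $v_i,w_j$ be orthonormal eigenbases of $T^*T,TT^*$, with eigenvalues $x_i,y_j$. Define a measure $\Psi$ on $[0,\infty)$ by
\[
\int F\,d\Psi=\sum_{i,j}|\br{v_i,w_j}|^2\int_0^1F(sx_i+(1-s)y_j)\,ds.
\]
Its Laplace transform is $\mathcal L(t)=\int_0^1\Tr e^{-stT^*T}e^{-(1-s)tTT^*}ds$. Duhamel's formula and the relation $Te^{-tT^*T}T^*=TT^*e^{-tTT^*}$ give
\[
-t^{-1}\partial_\xi\partial_{\bar\xi}\Tr e^{-tT^*T}
=\sum_{i,j}|\br{v_i,w_j}|^2\frac{x_ie^{-tx_i}-y_je^{-ty_j}}{x_i-y_j}
=\partial_t(t\mathcal L).
\]
The heat trace is periodic in $\xi$, so the average of $t\mathcal L$ does not depend on $t$. By the Golden--Thompson and H\"older inequalities, $\mathcal L$ lies between $e^{-Ct}\Tr e^{-tH}$ and $e^{Ct}\Tr e^{-tH}$. Weyl's law now gives $t\mathcal L\to|\Omega|/4\pi$ as $t\to0$. Hence the average of $\Psi$ is $|\Omega|/4\pi$ times Lebesgue measure. In particular the average of $2\pi\int(2-\lambda)_+d\Psi$ is $|\Omega|$.

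Write $M_{ij}=\br{v_i,Mw_j}$, and put
\[
a=(x_i-2)_++(y_j-2)_+,\qquad b=(x_i-2)_-+(y_j-2)_-.
\]
Since $P$ and $Q$ are projections,
\begin{align*}
2\Tr(H-2)P&=\sum_{i,j}\bigl(a|P_{ij}|^2+b|Q_{ij}|^2-b|P_{ij}+Q_{ij}|^2\bigr)\\
&=\sum_{i,j}\frac{|aP_{ij}-bQ_{ij}|^2}{a+b}-\sum_{i,j}\frac{b^2}{a+b}|\br{v_i,w_j}|^2,
\end{align*}
where terms with $a+b=0$ are omitted. The last sum equals $2\int(2-\lambda)_+d\Psi$. So $\cD(P)$ is the average of $\pi\sum|W_{ij}|^2/(a+b)$, where
\[
W=X_+P+PY_+-X_-Q-QY_-.
\]
Now $PWP=M_+$ and $Q'WQ'=-M_-$. For $M=M_\pm$ the Cauchy--Schwarz inequality gives
\[
(\Tr M^2)^2=|\Tr MW|^2\le\Tr\bigl((|X|+|Y|)M^2\bigr)\sum_{i,j}\frac{|W_{ij}|^2}{a+b}.
\]
The first factor on the right is at most $C_{R_0}\Tr M^2$.
\end{proof}

\subsection{Regular points}
Let $0<\eta\le1/50$. We write $1_r$ for the indicator function of the ball of radius $r$ about the point under consideration.

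\begin{definition}
A point of $\R^2$ is \emph{regular} if at this point
\[
\operatorname{dist}\bigl(|\tilde B|,[0,\tfrac12]\cup\{1\}\bigr)<\eta,\qquad|e-1|<\eta,\qquad
\bigl|\rho-\tfrac12(5+\tilde B^2)\bigr|<\eta.
\]
Otherwise it is \emph{singular}.
\end{definition}

\begin{lemma}\label{rigid}
There is $R_0=R_0(\eta)$ with the following property. If $h\le1/R_0$ and $0\le G\le1$, then at each singular point farther than $R_0$ from the seams
\[
\|M_+1_{R_0}\|_2^2+\|M_-1_{R_0}\|_2^2+\bigl\||H-2|^{1/2}(G-P)1_{R_0}\bigr\|_2^2
+\|1_{R_0}(G-\Gamma)1_{R_0}\|_1\ge\frac1{R_0}.
\]
\end{lemma}

\begin{proof}
Take counterexamples with $R_0\to\infty$, centered at $0$, in the radial gauge of $q\,d$. Along a subsequence the kernels of $\Gamma$ converge in $C^\infty_{\rm loc}$, and the potentials and fields converge locally uniformly. Then $H,X,Y$ converge in the strong resolvent sense \cite{Si}. We keep the same letters for the limits. The operators $G$ converge weakly to $\Gamma$. We may assume that $P$ has a weak limit $P_\infty$, and then $Q'$ converges weakly to $1-P_\infty$.

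The first two terms show that $X_+P_\infty=0$ and $X_-(1-P_\infty)=0$, and likewise for $Y$. That is,
\begin{equation}\label{sandwich}
1_{\{X<0\}}\le P_\infty\le1_{\{X\le0\}},\qquad1_{\{Y<0\}}\le P_\infty\le1_{\{Y\le0\}}.
\end{equation}
So $P_\infty$ commutes with $X$ and $Y$, and hence with $B$ and $H$. If $Hv=2v$, then $X+Y$ annihilates $P_\infty v$ and $(1-P_\infty)v$. By \eqref{sandwich}, so do $X$ and $Y$ separately, and thus $Bv=0$. The third term shows that the range of $\Gamma-P_\infty$ lies in $\ker(H-2)$. Therefore $\Gamma$ commutes with $B$. Its kernel does not vanish near the diagonal, so $B$ is constant.

If $B=0$, then $\Gamma=1_{\{H<2\}}$. If $B\ne0$, the values of $X$ and $Y$ on the $j$-th Landau level are $2|B|j-2$ and $2|B|(j+1)-2$, in some order. By \eqref{sandwich} they cannot have opposite signs. Hence $|B|=1/l$ for an integer $l$, and $\Gamma$ projects onto the first $l$ levels.

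With $r=|y-z|$, the modulus of $2\pi\Gamma(y,z)$ in the two cases is that of $\sqrt2J_1(\sqrt2r)/r$ and of $l^{-1}L^1_{l-1}(r^2/2l)e^{-r^2/4l}$, respectively. In both cases
\[
|2\pi\Gamma(y,z)|^2=1-\frac{r^2}2+\frac{5+B^2}{48}r^4+O(r^6).
\]
The left side is the limit of $\Tr q(y)q(z)$. Differentiating, we find $e\to1$ and $\rho\to(5+B^2)/2$ at $0$. So $0$ is eventually regular, a contradiction.
\end{proof}

\section{Discrete and continuum Laplacians}

Let $\br y=(1+|y|^2)^{1/2}$ and $\|b\|_w=\|\br y^{-4}b\|_{L^2}$. To a bounded step function $b$ we assign the continuous potential $a$ given in complex notation by
\begin{equation}\label{gauge}
(a_2+ia_1)(y)=\frac1{2\pi}\int_{|z|\le1}\frac{b(z)}{y-z}\,d^2z+\frac1{2\pi}\int_{|z|>1}\frac{y^5}{z^5}\frac{b(z)}{y-z}\,d^2z.
\end{equation}
Its field is $b$, and $|a|\le C\br y^5\sup|b|$. On the lattice we use the means of $a$ over the edges. Let $[b]$ be the sum of the continuum and lattice $L^6$ norms of $\br y^{-6}a$. Then
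\begin{equation}\label{compact}
[b]\le C\|b\|_w,\qquad[b]\to0\ \text{ if $h\to0$ and $b\rightharpoonup0$ weakly for }\|\cdot\|_w.
\end{equation}
Indeed, the map $\br z^{-4}b\mapsto\br y^{-6}a$ has kernel at most $C\br y^{-1}\br z^{-1}|y-z|^{-1}$. On the lattice the same holds with $|y-z|+h$ in place of $|y-z|$. By Young's and H\"older's inequalities, the parts $|y-z|<\delta$ and $|y|+|z|>1/\delta$ have small norm from $L^2$ to $L^6$. The rest is bounded and equicontinuous in $y$.

\begin{lemma}\label{local}
Let $H_t$ be $H_{B+tb}$ or $H^h_{B+tb}$, with potential $A+ta$ and covariant gradient $\nabla$. For $F\in C_c^\infty(\R)$, $i=0,1$ and $0\le j\le3$,
\[
\bigl\|1_r\nabla^i\,\partial_t^jF(H_t)\,\br y^2\bigr\|_1\le C_{F,r}[b]^j,
\]
uniformly in $A$, $t$ and $h\le1$.
\end{lemma}

\begin{proof}
For $m\in\Z$, let $\mathcal W_m^\pm$ have the norm $\|(1+H_t)^{\pm1/2}\br y^mv\|$. For bounded nonreal $z$, the resolvent $(H_t-z)^{-1}$ maps $\mathcal W^-_m$ to $\mathcal W^+_m$ with norm at most $C_m|\operatorname{Im}z|^{-|m|-1}$. This follows by induction and duality, since $[H_t,\br y^m]$ has first order and coefficients $O(\br y^{m-1})$.

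For $j\ge1$ the form of $\partial_t^jH_t$ consists of terms of the types $a\,v\,\overline{\nabla v'}$, $a^2v\overline{v'}$ and, on the lattice, $ha^3v\overline{v'}$. By the diamagnetic, Sobolev and H\"older inequalities, it maps $\mathcal W^+_m$ to $\mathcal W^-_{m-6j}$ with norm at most $C[b]^j$. The Helffer--Sj\"ostrand formula then bounds $\partial_t^jF(H_t):\mathcal W^-_m\to\mathcal W^+_{m-6j}$ by $C[b]^j$.

The diamagnetic inequality also bounds $\|\br y^{-1}(1+H_t)^{-1}\br y^{-1}\|_2$. Hence the inclusion $\mathcal W^+_m\subset\mathcal W^-_{m-2}$ is Hilbert--Schmidt, uniformly. Write $F$ as a product of three functions in $C_c^\infty$ and apply the Leibniz rule. Each term passes through two such inclusions.
\end{proof}

Fix $f,\phi\in C_c^\infty(\R)$ with the following properties on $[0,\infty)$. The function $f$ exceeds $(2-\lambda)_+$ on $(\frac32,\frac52)$ and equals it elsewhere. The function $0\le\phi\le1$ is $1$ up to $\frac74$ and $0$ from $\frac94$ on. For small $|\mu|$, the function $f_\mu=f+\mu\phi$ satisfies
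\begin{equation}\label{positive}
f_\mu\ge c(1+\lambda)\phi^2,\qquad
f^+_\mu:=f_\mu+\lambda-2-\mu\ge c(1+\lambda)(1-\phi)^2.
\end{equation}
For a compactly supported Lipschitz function $\theta$, set
\[
\Xi(\theta,B)=2\pi\Tr\theta\bigl(f_\mu(H^h_B)-f_\mu(H^h_1)\bigr)-2\pi\Tr\theta\bigl(f(H_B)-f(H_1)\bigr).
\]
This is even in $B$, by complex conjugation. Choose uniformly Lipschitz functions $\theta_h\ge0$, supported in the unit ball, with $h^2\sum_{x\in h\Z^2}\theta_h(\cdot-x)=1$.

\begin{lemma}\label{compare}
One can choose $\mu=o(1)$ so that the following holds, uniformly for step functions $B,b$ bounded by any fixed constant.

(i) $\Xi(\theta,B)=o(1)$ for uniformly Lipschitz $\theta$ supported in the unit ball.

(ii) There is a linear functional $\ell$ with $\ell(1)=0$ and $|\ell(b)|\le o(1)\|b\|_w$ such that
\[
|\Xi(\theta_h,1+b)-\ell(b)|\le o(1)\|b\|_w^2.
\]
\end{lemma}

\begin{proof}
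We first show that $\Tr\theta F(H_B^h)-\Tr\theta F(H_B)\to0$ for $F\in C_c^\infty$. We compare quadratic forms through restriction and interpolation, as in \cite{D} and, for magnetic Laplacians, \cite{Z}. Along any sequence $h\to0$ we may assume that the functions $\theta$ and the potentials \eqref{gauge} converge locally uniformly. Restrictions of test functions then have convergent energies, and the energy is lower semicontinuous under weak convergence of interpolants. So both operators converge to the same limit in the strong resolvent sense, lattice functions being viewed as step functions. By Lemma \ref{local} and Rellich's theorem, the local traces converge too. This gives (i) for any $\mu=o(1)$.

Let $\Xi_F(b)$ be $\Xi(\theta_h,1+b)$ with both $f$ and $f_\mu$ replaced by $F$. The function $t\mapsto\Xi_F(tb)$ tends to zero on $[-1,1]$, and its $j$-th derivative is at most $C[b]^j$ for $j\le3$. Hence its first two derivatives at $0$, say $\ell_F(b)$ and $Q_F(b)$, tend to zero uniformly for bounded $b$.

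They do so uniformly on $\|b\|_w\le1$ as well. Indeed, $b1_{\{|b|>m\}}$ tends weakly to zero as $m\to\infty$, and \eqref{compact} applies. Use Taylor's formula when $\|b\|_w\le\epsilon$, and $\Xi_F=o(1)$ otherwise. Since $\epsilon$ is arbitrary, we get $|\Xi_F(b)-\ell_F(b)|\le o(1)\|b\|_w^2$.

Finally, $\Xi(\theta_h,1+b)=\Xi_f(b)+\mu(J(b)-J(0))$ with $J(b)=2\pi\Tr\theta_h\phi(H^h_{1+b})$. The derivatives of $J$ are bounded by Lemma \ref{local}. For constant $B$ near $1$ we have $2\pi\Tr\theta_h\phi(H_B)=B$. So the derivative of $J$ at $0$ in the direction $1$ is $1+\ell_\phi(1)$. Take $\mu=-\ell_f(1)/(1+\ell_\phi(1))$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

The restriction of $\Pi$ to an $L\times L$ square belongs to $\mathcal C$. Therefore
\begin{equation}\label{upper}
E(\gamma)-2L^2(1-\sigma^2)\le2L.
\end{equation}
For the converse we choose parameters in the following order: a small absolute constant $\eta$, then $R_0(\eta)$, then a large $R\ge R_0$, and finally $h$. The quantities $o(1)$ may depend on $R$.

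\subsection{Localization}
The regular set is the disjoint union of open sets $U_+,U_-,U_0$, on which $\tilde B$ is within $\eta$ of $1$, of $-1$ and of $[-\frac12,\frac12]$, respectively. Let $Z$ be a maximal periodic $1$-separated subset of the union of the singular set and the seams. Let $n$ be the number of its points per period, and put $d(y)=\operatorname{dist}(y,Z)$. The ball of radius $d(y)-1$ about $y$ lies in one of the three regular sets. Also $\int\br d^{-3}\le Cn$.

Let $\vartheta$ be a mollification at scale $1$ of the function which equals
\[
\frac\pi2\min\Bigl(1,\frac{\log_+(d/2R)}{\log R}\Bigr)
\]
on $U_\pm$ and $0$ elsewhere. Put $\zeta=\sin\vartheta$. Let $\chi$ be $\cos\vartheta$, multiplied by a smooth cutoff which vanishes near the seams and is $1$ beyond distance $1$ from them. Then $\chi^2+\zeta^2\le1$, with equality beyond that distance, and
\begin{equation}\label{IMS}
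\int\bigl(|\nabla\chi|^2+|\nabla\zeta|^2\bigr)\le\frac{Cn}{\log R}+O(L).
\end{equation}
The unit neighborhood of $\operatorname{supp}\chi$ has area $V\le|U_0|+C_Rn$.

Let $\Sigma$ be the set of lattice points of $U_\pm$ with $d\ge3R^2$, and write $\int_\Sigma$ for $\int_h$ restricted to $\Sigma$. For $x\in\Sigma\cap U_\pm$ put $b_x=\pm B(x+\cdot)-1$. For other lattice points put $b_x=0$. We measure the fluctuations by
\[
\cM=\int_\Sigma\Bigl(\|b_x\|_w^2+\sum_{i=1}^2(g_{ii}(x)-g_0)^2\Bigr).
\]
Let $b^*$ equal $|B|-1$ on the plaquettes with lower left corner in $\Sigma$, and $0$ elsewhere. The functions $b_x$ and $b^*(x+\cdot)$ agree on the ball of radius $d(x)-3R^2-2$. Hence at every lattice point
\begin{equation}\label{bstar}
\|b_x-b^*(x+\cdot)\|_w\le C_R\br{d(x)}^{-3},\qquad\|b_x\|_w\le C(\eta+R^{-1}).
\end{equation}

\subsection{Estimate of the energy from below}
Put
\[
\Gamma'=\chi\Gamma\chi+\zeta P\zeta,\qquad G=\min(\Gamma',1),\qquad\cD=\cD(G).
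\]
Let $0\le\tilde\chi\le1$ be a smooth cutoff equal to $1$ on $\operatorname{supp}\chi$ and supported in its unit neighborhood. On $\Omega$ the operator $\tilde\chi\Gamma\tilde\chi$ has the same nonzero eigenvalues as $\frac1{2\pi}\int\tilde\chi^2q$. By Poisson summation, the latter is within $Ch^4V$ in trace norm of $\frac1k\sum\tilde\chi(x)^2p_x\le1$. Since $\Gamma'\le1+\chi(\tilde\chi\Gamma\tilde\chi-1)_+\chi$, we get
\begin{equation}\label{excess}
\tau(\Gamma'-G)\le Ch^4V.
\end{equation}
Away from the seams, $\Gamma'$ and $\Gamma$ have the same kernel on the balls of radius $R_0$ about the points of $Z$. Summing Lemma \ref{rigid} over $Z$ and using Proposition \ref{deficit} gives
\begin{equation}\label{count}
n\le C_0(\cD+h^4V)+O(L),
\end{equation}
where $C_0$ depends on $\eta$ but not on $R$.

Let $\zeta_i^2(y)$ be the mean of $\zeta^2$ at $y$ and $y+he_i$, and define $\chi_i^2$ in the same way. Set
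\begin{gather*}
I_\chi=\int\chi^2(e-1),\qquad I_\zeta=\sum_{i=1}^2\int_h\zeta_i^2(g_{ii}-g_0),\\
\cN=\tau\bigl(f_\mu^+(H^h)\zeta\gamma\zeta\bigr)+\tau\bigl(f_\mu(H^h)\zeta(1-\gamma)\zeta\bigr)\ge0.
\end{gather*}

\begin{lemma}\label{linear}
We have $I_\chi+I_\zeta\ge\cD+\cN-\mathcal E$, where
\[
\mathcal E=\Bigl(\frac C{\log R}+o(1)\Bigr)n+o(1)\cM+Ch^4V+O(L).
\]
\end{lemma}

\begin{proof}
We write $\mathcal E$ for any error of this form. Direct computation and the IMS formula give
\begin{align*}
\tau((H-2)\chi\Gamma\chi)&=\int\bigl(\chi^2(e-2+|\alpha|^2)+|\nabla\chi|^2\bigr),\\
\tau((H-2)\zeta P\zeta)&=-\tau(\zeta^2(2-H)_+)+\tau(|\nabla\zeta|^2P).
\end{align*}
The diagonal of $P$ is bounded, by the diamagnetic inequality.

We next replace $(2-H)_+$ by $f(H)$. Their difference is at most $F(H)$ for some nonnegative $F\in C_c^\infty(\frac54,\frac{11}4)$. Let $x\in\operatorname{supp}\zeta$, say $x\in U_+$. Change $B$ to $1$ outside the ball of radius $d(x)-2$ about $x$. The new field $B'$ satisfies $|B'-1|\le2\eta$. For this field $TT^*=T^*T+2B'\ge2-4\eta$, so $T^*T$ has no spectrum in $(0,2-4\eta)$. Thus $F(H_{B'})=0$, and Lemma \ref{local} gives $\Tr1_1F(H)\le Cd(x)^{-3}$. As $d\ge R$ on $\operatorname{supp}\zeta$, we get $\tau(\zeta^2F(H))\le Cn/R$. With \eqref{IMS} and \eqref{excess} this yields
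\begin{equation}\label{cont}
\cD\le I_\chi-\Bigl(\tau(\zeta^2f(H))-\int\zeta^2\Bigr)+\mathcal E.
\end{equation}

On the lattice, $\tau((H^h-2-\mu)\zeta\gamma\zeta)=\cN-\tau(\zeta^2f_\mu(H^h))$. Computing edge by edge gives $\tau(H^h\zeta\gamma\zeta)\le\sum_i\int_h(\zeta_i^2g_{ii}+|\nabla_i\zeta|^2)$. Therefore
\begin{equation}\label{latt}
\cN\le I_\zeta+\Bigl(\tau(\zeta^2f_\mu(H^h))-(2+\mu-2g_0)\int_h\zeta^2\Bigr)+\mathcal E.
\end{equation}
The diagonals of $2\pi f(H_1)$ and $2\pi f_\mu(H_1^h)$ are $1$ and $2+\mu-2g_0$. So the bracket in \eqref{latt} minus the bracket in \eqref{cont} equals
\[
\int_h\Xi\bigl(\zeta^2(x+\cdot)\theta_h,B(x+\cdot)\bigr).
\]
The points $x\notin\Sigma$ which contribute have total measure at most $C_Rn$. They contribute $o(1)n$, by Lemma \ref{compare}(i). The others contribute $\int_h\ell(b_x)+o(1)\cM$, by (ii). By \eqref{bstar} we may replace $b_x$ by $b^*(x+\cdot)$ at the cost $o(1)n$. Finally, $\int_hb^*(x+\cdot)$ is a constant function, and $\ell$ annihilates it.
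\end{proof}

Divide the energy of each edge according to the weights $\chi_i^2$ and $\zeta_i^2$. For the second part we use the identity
\[
h^{-2}\bigl(\sigma^2-k^2|\gamma_{yy_i}|^2\bigr)=\sigma(g_{ii}-g_0)-\tfrac14h^2(g_{ii}-g_0)^2.
\]
For the first part we expand about the midpoint of the edge:
\[
\frac{\|q(y_i)-q(y)\|_2^2}{2h^2}=\frac12\|\partial_iq\|_2^2+\frac{h^2}{24}\Tr\partial_iq\,\partial_i^3q+O(h^4).
\]
Poisson summation, integration by parts and \eqref{harper} now give
\[
E(\gamma)-2L^2(1-\sigma^2)\ge\sigma(I_\chi+I_\zeta)+\int\chi^2\Bigl((1-\sigma)(e-1)+\frac{h^2}{12}(3-\rho)\Bigr)-\mathcal E.
\]
On $U_0$ we have $3-\rho\ge\frac13$ and $|e-1|\le\frac1{50}$. Since $1-\sigma\le h^2/3$, the last bracket is at least $h^2/50$ there. The rest of $\operatorname{supp}\chi$ has area at most $C_Rn$. By Lemma \ref{linear},
\begin{equation}\label{lower}
E(\gamma)-2L^2(1-\sigma^2)\ge\tfrac12(\cD+\cN)+\tfrac1{50}h^2|U_0|-\mathcal E.
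\end{equation}

\subsection{Estimate of the fluctuations from above}

\begin{lemma}\label{coercive}
If $\eta$ and $1/R$ are smaller than an absolute constant, then for small $h$
\[
\cM\le C_R(\cD+\cN+n)+O(L).
\]
\end{lemma}

\begin{proof}
We make two local estimates near $x\in\Sigma\cap U_+$. Those for $U_-$ follow by complex conjugation. Write $b=b_x$ and $\beta=\|b\|_w$.

\emph{Step 1: the lattice estimate.} Use the gauge \eqref{gauge} for $b$, so that $\Pi=\phi(H_1^h)$ and $\gamma$ act on the same space. We have
\begin{equation}\label{split}
\gamma-\Pi=(1-\Pi)\gamma+\Pi\gamma(1-\Pi)-\Pi(1-\gamma)\Pi.
\end{equation}
Near $x$ the rows of the kernels of $\nabla\gamma^{1/2}$ and $\nabla\Pi$ have bounded $L^2$ norm. Also, $\nabla$ differs from the gradient of the uniform field by $O(|a|)$. Hence $|g(y)-g^0|$ is at most a constant times the sum of $|a|$ on the edges at $y$ and the norms of the $y$-th rows of $\nabla(1-\Pi)\gamma^{1/2}$ and $\nabla\Pi(1-\gamma)^{1/2}$. Put
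\[
\nu_r(x)^2=\sum_{i=0,1}\Bigl(\|1_r\nabla^i(1-\phi(H^h))\gamma^{1/2}\|_2^2+\|1_r\nabla^i\phi(H^h)(1-\gamma)^{1/2}\|_2^2\Bigr).
\]
Lemma \ref{local} lets us replace $\Pi$ by $\phi(H^h)$ at the cost $C[b]$. Using also \eqref{triangle}, we obtain
\begin{equation}\label{garding}
\|1_1b\|_{L^2}\le C\|1_2(g-g^0)\|_{L^2}\le C\bigl([b]+\nu_2(x)\bigr).
\end{equation}

Insert $\zeta$ in front of the square roots in $\nu_r$. By Lemma \ref{local} with $j=0$, this changes $\nu_r(x)$ by at most $C_{r,R}\br{d(x)}^{-2}$, provided $x$ is farther than $r+1$ from the seams. Then \eqref{positive} gives
\begin{equation}\label{nu}
\int_\Sigma\nu_r^2\le C_r\cN+C_{r,R}n+O(L).
\end{equation}
By \eqref{bstar}, $\int_\Sigma\|b_x\|_w^2\le C\int|b^*|^2+C_Rn$. Integrating the square of \eqref{garding} over $\Sigma$ therefore gives
\begin{equation}\label{step1}
\cM\le C\int_\Sigma[b_x]^2+C\cN+C_Rn+O(L).
\end{equation}

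\emph{Step 2: the continuum estimate.} Let $\kappa(y)=e^{-|y|^2/2}/2\pi$, and let $|y-x|\le1$. In the radial gauge at $y$, the potential is that of the uniform field plus a term $a'$. Minkowski's inequality gives $\|\br{\cdot-y}^{-5}a'\|_{L^2}\le C\beta$.

Let $T_1$ be the operator $T$ of the uniform field. Put $\psi_y=\kappa(\cdot-y)^{1/2}$ and $\psi_y'=T_1^*\psi_y/\sqrt2$. These are unit eigenvectors of $H_1$ with eigenvalues $1$ and $3$. So $(H-1)\psi_y$ and $(H-3)\psi_y'$ have norm $O(\beta)$ in the dual of the form domain. The spectral theorem gives
\[
\|(1+H)^{1/2}Q\psi_y\|+\|(1-Q')\psi_y'\|\le C\beta.
\]
Since $\|T\psi_y\|\le C\beta$ and $Y=T^*T+2(B-1)$, we have
\[
\br{\psi_y,Y\psi_y}=2\,\kappa*(B-1)(y)+O(\beta^2).
\]
The quantities $\|T^*\psi_y\|^2$ and $\|T\psi_y'\|^2$ have the same terms of order zero and one in $a'$. So the same formula holds for $\br{\psi_y',X\psi_y'}$. Use $Y\le Y_+$ in the first formula and $X\ge-X_-$ in the second. This gives
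\begin{equation}\label{coherent}
|\kappa*(B-1)(y)|\le\|M_+\psi_y\|+\|M_-\psi_y'\|+C\beta^2,
\end{equation}
with $C$ independent of $R_0$. The vectors $\psi_y,\psi_y'$ have Gaussian decay. By the Schur test and Proposition \ref{deficit}, the squares of the two norms in \eqref{coherent} have integral at most $C\tau(M_+^2+M_-^2)\le C_{R_0}\cD$.

\emph{Step 3: absorption.} If $\|b\|_w<\infty$ and $\kappa*b$ vanishes on the unit ball, then $b=0$, because $\kappa*b$ is analytic and $\hat\kappa$ has no zeros. By \eqref{compact} and weak compactness, for each $\epsilon>0$ and all small $h$,
\[
[b]\le\epsilon\|b\|_w+C_\epsilon\|1_1(\kappa*b)\|_{L^2}.
\]
Insert this and \eqref{coherent} into \eqref{step1}, and use \eqref{bstar}. The result is
\[
\cM\le\bigl(C\epsilon^2+C_\epsilon(\eta+R^{-1})^2\bigr)\cM+C_{\epsilon,R}(\cD+\cN+n)+O(L).
\]
Choose first $\epsilon$, and then $\eta$ and $1/R$, small enough.
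\end{proof}

\subsection{Conclusion}
Fix $\eta$ as in Lemma \ref{coercive}. Choose $R$ so large that the coefficient $C/\log R$ in \eqref{lower} is less than $1/(8C_0)$, with $C_0$ from \eqref{count}. Recall that $V\le|U_0|+C_Rn$. For small $h$, \eqref{count} and Lemma \ref{coercive} allow us to absorb $\mathcal E$ in \eqref{lower}, and we get
\[
E(\gamma)-2L^2(1-\sigma^2)\ge\tfrac14(\cD+\cN)+\tfrac1{100}h^2|U_0|-O(L).
\]
Together with \eqref{upper} this proves (i). It also shows that $\cD$, $\cN$ and $|U_0|$ are $O(L)$, and hence so are $n$ and $\cM$.

In particular, only $O(L)$ lattice points per period lie outside $\Sigma$. For $x\in\Sigma\cap U_+$, \eqref{split} and Lemma \ref{local} give $\|1_r(\gamma-\Pi)1_r\|_2\le C_r([b_x]+\nu_r(x))$ in a suitable gauge. The same holds with $\overline\Pi$ on $U_-$. Now \eqref{compact} and \eqref{nu} give (ii). \qed

\medskip
It remains to prove Corollary \ref{order}. The energy is given by Proposition \ref{largeN} and (i). Reordering the fermionic operators gives, with a fixed sign,
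\[
\mathsf C_x=\pm\operatorname{Im}\hat\gamma_{x,x+e_1}\hat\gamma_{x+e_1,x+e_2}\hat\gamma_{x+e_2,x}+O(1/N).
\]
So Proposition \ref{largeN} and (ii) give the stated limit with $c_k=(\operatorname{Im}\Pi_{0,e_1}\Pi_{e_1,e_2}\Pi_{e_2,0})^2$. By \eqref{triangle} this triple product is nonzero and has argument $O(h^2)$. The two triangles of a plaquette have equal arguments by symmetry, and these add up to $\pm2\pi/k$. Hence each is $\pm\pi/k$, and $c_k>0$. \qed

\end{document}
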